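\documentclass[fontsize=11pt,paper=a4,fleqn,numbers=noenddot]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cond*}{Condition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Nod}{\mathcal{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Nodal sets in the adiabatic limit: all dimensions and sharp energy ranges}
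\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Dirichlet eigenfunctions on a compact fibre bundle $\pi\colon M\to B$ whose fibres are smaller than the base by a factor $\eps$. If the lowest eigenvalue of the fibres is constant, we prove that the nodal set of the $j$-th eigenfunction approaches the pre-image of the nodal set of an effective eigenfunction on $B$. This holds in every dimension $d=\dim B$, with no non-degeneracy assumption and at an optimal rate. The two sets are isotopic whenever the effective nodal set is regular. The convergence is uniform in $j=o(\eps^{-d})$, and for $d\geq2$ this range cannot be enlarged.

With no assumption on the fibres, we prove that the nodal set of every excited state below the second eigenvalue band of the fibres meets every component of $\partial M$. For $B=S^1$ it is isotopic to exactly $2\lceil j/2\rceil$ fibres. The energy threshold in these statements is sharp.
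\end{abstract}

\section{Introduction}
The nodal set $\Nod(\varphi)$ of a real eigenfunction on a manifold $M$ is the closure of its set of zeros in $M\setminus\partial M$. It cuts the interior of $M$ into nodal domains, whose number we denote by $\nu(\varphi)$. If the eigenvalues are numbered $\lambda_0<\lambda_1\leq\dots$, Courant's theorem gives $\nu(\varphi)\leq j+1$ for the eigenfunctions of $\lambda_j$. An exact count is available in one dimension. We recall its periodic form \cite[chapter 8, theorem 3.1]{CL}.

\begin{thm*}[The oscillation theorem]
Let $\mu_0<\mu_1\leq\dots$ be the eigenvalues of a Schr\"odinger operator with smooth potential on a circle. Every eigenfunction of $\mu_j$ has exactly $2\lceil j/2\rceil$ zeros, and they are simple.
\end{thm*}

In higher dimensions it is already hard to decide whether $\Nod(\varphi)$ reaches the boundary. Payne \cite{Pay} conjectured that it does for the first excited state of a planar domain. This is true for convex domains \cite{Mel} but false in general \cite{HHN}, even for doubly connected domains \cite{FL}.

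Thin spaces are more tractable, since their eigenfunctions are governed by an equation in fewer variables. Jerison \cite{J1,J2} and Grieser and Jerison \cite{GJ} used this for long convex domains. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} treated thin tubes about curves, and Krej\v{c}i\v{r}\'{\i}k and Tu\v{s}ek \cite{KT} thin layers about hypersurfaces of any dimension. The work closest to ours is that of Lampart \cite{La}, on general thin fibre bundles $\pi\colon M\to B$. He proved that the nodal set converges to the pre-image of that of an effective eigenfunction $\psi$, and meets the boundary, under four hypotheses:
\begin{itemize}[nosep]
\item $\dim B\leq3$;
\item the effective eigenvalue is simple;
\item zero is a regular value of $\psi$;
\item all fibres have the same lowest eigenvalue.
\end{itemize}
For closed manifolds fibred over the circle he also found the isotopy class of the nodal set. In these works the index of the eigenfunction is fixed before the limit is taken. The last hypothesis also holds in \cite{FK,KT}; for partial results without it, \cite{La} refers to the thesis \cite{Th}.

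Here we remove the first three hypotheses from the convergence theorem, and determine its optimal rate and the range of indices in which it holds. For contact with the boundary, and for the topology over the circle, we remove all four. These last results cover every eigenfunction up to the energy at which the fibres themselves can be excited.

\section{Nodal sets on thin fibre bundles}
Let $\pi\colon M\to B$ be a smooth fibre bundle over a closed, connected manifold of dimension $d\geq1$. Its fibre $F$ is compact, connected and of positive dimension, and may have a boundary. We fix a submersion metric $g=g_F+\pi^*g_B$, whose horizontal directions need not be tangent to $\partial M$, and put
\[
g_\eps:=g_F+\eps^{-2}\pi^*g_B .
\]
All functions are real and all Laplacians carry Dirichlet conditions. Let $\Lambda_0(x)<\Lambda_1(x)$ be the two lowest eigenvalues of $-\Delta_F$ on $F_x=\pi^{-1}(x)$, and
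\[
\Lambda_*:=\min_{x\in B}\Lambda_1(x).
\]
Let $\phi_0\in C^\infty(M)$ restrict to the positive normalised ground state on each fibre. By Hopf's lemma it vanishes simply on $\partial M$. So for an eigenfunction $\varphi$ on $M$ the quotient
\[
u:=\varphi/\phi_0
\]
is smooth up to the boundary. We call a fibre \emph{positive} (\emph{negative}) if $u>0$ ($u<0$) on all of it.

Our first two theorems are set in the framework of \cite{La}. They concern the eigenvalues $\lambda_0<\lambda_1\leq\dots$ of $-\Delta_{G_\eps}$, where $G_\eps$ is a perturbation of $g_\eps$ that shifts $\Lambda_0$ to a function $\Lambda_\eps$. These objects are defined in section~\ref{s:metric}.

\begin{cond*}
$\Lambda_0$ is constant, and $\Lambda_\eps=\Lambda_0+\eps^2V+\Oh(\eps^3)$ uniformly on $B$ for some $V\in C^\infty(B)$.
\end{cond*}

This is what makes the effective operator of \cite{La} independent of $\eps$. It always holds if $M$ is closed, and it reduces to constancy of $\Lambda_0$ if $G_\eps=g_\eps$. The effective operator $H_0$, given in~\eqref{e:H0}, is a Schr\"odinger operator on $B$. We denote its eigenvalues by $\mu_0<\mu_1\leq\dots$ and put $E_j:=\ker(H_0-\mu_j)$. The Hausdorff distance of $(M,g)$ is written $\dist_H$.

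\begin{main}\label{A}
Assume the Condition. Fix $j\geq1$, and let $k$ be the highest order to which a non-zero element of $E_j$ vanishes at a point. Then $\lambda_j=\Lambda_0+\eps^2\mu_j+\Oh(\eps^3)$. There are $C,\eps_0>0$ such that for $\eps<\eps_0$ and every normalised eigenfunction $\varphi$ of $\lambda_j$ there is a normalised $\psi\in E_j$ with the following properties.
\begin{enumerate}[label=\arabic*)]
\item $\norm{\varphi/\phi_0-\pi^*\psi}_{C^1(M,g)}\leq C\eps$, and this difference tends to zero in $C^\infty(M)$.
\item $\dist_H\big(\Nod(\varphi),\pi^{-1}\Nod(\psi)\big)\leq C\eps^{1/k}$.
\item Every nodal domain of $\varphi$ contains the interior of a fibre.
\item If $\psi\to\psi_*$ along a sequence $\eps\to0$, then eventually $\nu(\varphi)\leq\nu(\psi_*)$. If zero is a regular value of $\psi_*$, then eventually $\Nod(\varphi)$ is ambient isotopic to $\pi^{-1}\Nod(\psi_*)$, and $\nu(\varphi)=\nu(\psi_*)$.
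\end{enumerate}
\end{main}

If $\mu_j$ is simple, then $\psi=\psi_*$ is independent of $\eps$ after a choice of sign. If zero is also a regular value, then $k=1$ and the rate is $\eps$ in all dimensions. The rates in \cite{La} are $\eps$, $\eps\sqrt{\log\eps^{-1}}$ and $\sqrt\eps$ for $d=1,2,3$. The exponent $1/k$ is optimal by proposition~\ref{p:rate}.

\begin{main}\label{B}
Assume the Condition and let $J(\eps)=o(\eps^{-d})$. Then
\[
\inf_{0\neq\psi\in E_j}\dist_H\big(\Nod(\varphi),\pi^{-1}\Nod(\psi)\big)\to0\qquad(\eps\to0),
\]
uniformly over $1\leq j\leq J(\eps)$ and all eigenfunctions $\varphi$ of $\lambda_j$. For every $d\geq2$ and $c>0$ there is an example in which this fails for $J(\eps)=c\eps^{-d}$.
\end{main}

For $j\to\infty$ the content of this theorem is that $\Nod(\varphi)$ becomes dense in $M$. The last theorem does not use the Condition, and it allows any small perturbation of $g_\eps$.

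\begin{main}\label{C}
For every $\delta>0$ there is $\eps_0>0$ with the following property. Let $\eps<\eps_0$, and let $G$ be a smooth metric with $\norm{G-g_\eps}_{C^2(M,g_\eps)}<\eps_0$. Let $\varphi$ be an eigenfunction of $-\Delta_G$ with eigenvalue $\lambda_j\leq\Lambda_*-\delta$, where $j\geq1$.
\begin{enumerate}[label=\arabic*)]
\item There are both a positive and a negative fibre, and $\Nod(\varphi)$ meets every connected component of $\partial M$.
\item If $B=S^1$, then $\Nod(\varphi)$ is ambient isotopic to a union of exactly $2\lceil j/2\rceil$ fibres. In particular $\nu(\varphi)=2\lceil j/2\rceil$.
\end{enumerate}
\end{main}

The threshold $\Lambda_*$ is sharp. On $B\times[0,\pi]$ the eigenfunction $\sin2y$ has eigenvalue $4=\Lambda_*$, and its nodal set $B\times\{\pi/2\}$ violates both statements. If $\Lambda_*-\delta>\min\Lambda_0$, the theorem covers at least $c\eps^{-d}$ eigenvalues, as trial functions $\phi_0\pi^*\psi$ supported near a minimum of $\Lambda_0$ show. Over the circle, those of odd index attain Courant's bound.

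Theorem~\ref{A} is proved in sections~\ref{s:reg} to~\ref{s:low}, theorem~\ref{C} in sections~\ref{s:vary} and~\ref{s:circle}, and theorem~\ref{B} in section~\ref{s:range}. For theorem~\ref{A} we bound all derivatives of $\varphi$ in the fixed metric $g$. Bounds of this type were obtained for layers in \cite{KT}, where the horizontal and vertical operators commute. We deal with the commutators by conjugating with the fibre ground state.

Theorem~\ref{C} needs a different method. Lampart and Teufel \cite{LT} describe the spectrum below $\Lambda_*$ to all orders in $\eps$. But polynomial error bounds say nothing about the sign of $\varphi$ where it is exponentially small, for instance between two minima of $\Lambda_0$. We use a blow-up argument that is insensitive to the local size of $\varphi$.

One question is left open. If $\Lambda_0$ varies and $d\geq2$, we do not locate the nodal set in the region where $\varphi$ is exponentially small (see remark~\ref{r:vertical}).

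Theorem~\ref{C} applies to tubes in curved spaces, which are not covered by the hypotheses of \cite{La} in general.

\begin{cor}
Let $B$ be a closed, connected submanifold of codimension $q\geq1$ in a Riemannian manifold, and $T_\eps$ its tubular neighbourhood of radius $\eps$. Let $\Lambda_*$ be the second Dirichlet eigenvalue of the unit ball in $\R^q$, and $\delta>0$. For small $\eps$, the nodal set of every eigenfunction of $T_\eps$ with eigenvalue $\lambda_j\leq(\Lambda_*-\delta)\eps^{-2}$, $j\geq1$, meets every component of $\partial T_\eps$. If $B$ is a curve, there are exactly $2\lceil j/2\rceil$ nodal domains.
\end{cor}
\begin{proof}
Let $M$ be the unit disc bundle of the normal bundle, with its Sasaki metric $g$. Let $G$ be $\eps^{-2}$ times the pull-back of the ambient metric by $v\mapsto\exp(\eps v)$. In Fermi coordinates, rescaled as in~\eqref{e:chart} below, both $G$ and $g_\eps$ differ from the same constant metric by $\Oh(\eps)$ in $C^2$.
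\end{proof}

\subsection{The metric $G_\eps$ and the effective operator}\label{s:metric}
We take
\[
G_\eps=g_F+\eps^{-2}\big(\pi^*g_B+\eps h_\eps\big),
\]
where the symmetric tensor $h_\eps$ vanishes on vertical vectors and is bounded in $C^\infty(M,g)$. This is the form in which the hypotheses of \cite[section 2.1]{La} are used there. An estimate ``in $C^\infty$'' means one in each $C^l$, with constants independent of $\eps$. We often write $\psi$ for $\pi^*\psi$, and $\Dom$ denotes the smooth functions that vanish on $\partial M$.

Write $\eps^d\vol_{G_\eps}=\rho\vol_g$, so that $\rho=1+\Oh(\eps)$ in $C^\infty$. Eigenfunctions are normalised in $L^2(M,\rho\vol_g)$, whose product and norm we denote by $\langle\cdot,\cdot\rangle$ and $\norm\cdot$. Splitting $\ud f=\ud_Ff+\ud_hf$ into vertical and horizontal parts gives
\[
-\Delta_{G_\eps}=L+\eps^2A,\qquad Lf=-\rho^{-1}\divg_F(\rho\grad_Ff).
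\]
Here $\langle Af,f\rangle=\int\gamma(\ud_hf,\ud_hf)\rho\vol_g$ on $\Dom$, with $\gamma$ dual to $\pi^*g_B+\eps h_\eps$. The coefficients of $A$ differ by $\Oh(\eps)$ in $C^\infty$ from those of the operator $-\Delta_h$ obtained for $h_\eps=0$.

Let $\Lambda_\eps(x)$ be the lowest eigenvalue of $L$ on $F_x$, and $\phi$ the positive eigenfunction with $\int_{F_x}\phi^2\rho\vol_{g_F}=1$. The function called $\Lambda_\eps$ in \cite{La} differs from ours by $\Oh(\eps^3)$. The eigenfunctions there are ours multiplied by $\sqrt\rho$, which does not affect nodal sets.

Since $\Lambda_0(x)$ is simple, regular perturbation theory on the fibres gives $\phi=\phi_0+\Oh(\eps)$ and $\Lambda_\eps=\Lambda_0+\Oh(\eps)$ in $C^\infty$. It also shows that the inverse of $L-\Lambda_\eps$, on functions that are fibrewise orthogonal to $\phi$, is uniformly bounded on $C^\infty$. Taylor's formula at the boundary gives
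\begin{equation}\label{e:div}
\norm{f/\phi_0}_{C^l}\leq C_l\norm f_{C^{l+1}}\qquad(f\in\Dom).
\end{equation}
In particular $\phi/\phi_0=1+\Oh(\eps)$ in $C^\infty$.

Under the Condition, $W_\eps:=\eps^{-2}(\Lambda_\eps-\Lambda_0)-V$ is $\Oh(\eps)$ in $C^0$ and $\Oh(\eps^{-1})$ in $C^\infty$. By interpolation it tends to zero in $C^\infty$. The effective operator is
\begin{equation}\label{e:H0}
H_0\psi:=-\int_{F_x}\phi_0\,\Delta_h(\phi_0\psi)\vol_{g_F}+V\psi .
\end{equation}
Its quadratic form is $\int_M\abs{\ud_h(\phi_0\psi)}^2\vol_g+\int_BV\psi^2\vol_{g_B}$. Expanding the square shows that $H_0$ is $-\Delta_B$ plus a smooth potential. Moreover
\begin{equation}\label{e:trial}
\eps^{-2}\big\langle(-\Delta_{G_\eps}-\Lambda_0)\phi\psi,\phi\psi\big\rangle=\langle H_0\psi,\psi\rangle_{L^2(B)}+\Oh(\eps)\norm\psi_{W^1(B)}^2 ,
\end{equation}
where $W^l$ denotes the $L^2$-Sobolev space. By the min-max principle, uniformly in $j$,
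\begin{equation}\label{e:upper}
\eps^{-2}(\lambda_j-\Lambda_0)\leq\mu_j+C\eps(1+\abs{\mu_j}).
\end{equation}

Two geometric facts will be used. First, every vector field $X$ on $B$ has a lift $\hat X$ that is tangent to $\partial M$, obtained by patching local trivialisations. Second, in a local trivialisation with coordinates $(x,y)$, the substitution $x=z+\eps\xi$ gives
\begin{equation}\label{e:chart}
g_\eps=g_B(z)(\ud\xi,\ud\xi)+g_{F_z}+\Oh(\eps)
\end{equation}
in $C^\infty$ on bounded sets of $\xi$. The norm of $C^2(M,g_\eps)$ is uniformly equivalent to the supremum of the $C^2$-norms in these charts. Hence $\norm{G_\eps-g_\eps}_{C^2(M,g_\eps)}=\Oh(\eps)$.

\subsection{A regularity lemma}\label{s:reg}
Elliptic estimates in the charts~\eqref{e:chart} lose a factor $\eps^{-1}$ for each derivative along the base. For low-lying eigenfunctions this loss does not occur.

\begin{lem}\label{l:reg}
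Assume the Condition and let $K>0$. The normalised eigenfunctions of $-\Delta_{G_\eps}$ with eigenvalue $\lambda\leq\Lambda_0+K\eps^2$ are bounded in $C^\infty(M,g)$, uniformly for small $\eps$.
\end{lem}
\begin{proof}
Put $\mu:=\eps^{-2}(\lambda-\Lambda_0)$, which is bounded because $\lambda\geq\min\Lambda_\eps$. For $f,f'\in\Dom$ the ground state substitution gives
\[
q(f,f'):=\langle(L-\Lambda_\eps)f,f'\rangle=\int_M\phi^2g_F\big(\ud_F(f/\phi),\ud_F(f'/\phi)\big)\rho\vol_g .
\]
Define $\norm f_\eps^2:=\eps^{-2}q(f,f)+\norm f_{W^1(M,g)}^2$ and
\[
b_0(f,f'):=\eps^{-2}\langle(-\Delta_{G_\eps}-\lambda)f,f'\rangle=\eps^{-2}q(f,f')+\langle(A+V+W_\eps-\mu)f,f'\rangle .
\]
Since $\norm{\ud_Ff}^2=q(f,f)+\langle\Lambda_\eps f,f\rangle$, we have
\begin{equation}\label{e:coer}
\norm f_\eps^2\leq Cb_0(f,f)+C'\norm f^2 .
\end{equation}

\emph{1) A class of forms.} Call a family of bilinear forms on $\Dom$ \emph{tame} if it can be written as
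\[
b(f,f')=\eps^{-2}\int_M\phi^2\,T\big(\ud(f/\phi),\ud(f'/\phi)\big)\vol_g+\int_MS(f,f')\vol_g .
\]
Here $T$ is a section of $\ker\pi_*\otimes\ker\pi_*$, and $S$ is a bilinear expression in $(f,\ud f)$ and $(f',\ud f')$. Both are required to be bounded in $C^\infty$. The form $b_0$ is tame, and tame forms satisfy $\abs{b(f,f')}\leq C\norm f_\eps\norm{f'}_\eps$.

Choose finitely many vector fields $X_i$ spanning $TB$, and set
\[
Z_i:=\phi\hat X_i\phi^{-1}=\hat X_i-(\hat X_i\phi)/\phi .
\]
As $\hat X_i\phi\in\Dom$, the coefficients of $Z_i$ are bounded in $C^\infty$ by~\eqref{e:div}, and $Z_i$ preserves $\Dom$. If $b$ is tame, then so is
\[
b^i(f,f'):=b(Z_if,f')+b(f,Z_if').
\]
To see this, integrate by parts along $\hat X_i$, which produces no boundary term. The tensor $T$ is replaced by
\[
-\mathcal L_{\hat X_i}T-\big(2(\hat X_i\phi)/\phi+\divg\hat X_i\big)T .
\]
This is again vertical, because the flow of $\hat X_i$ maps fibres to fibres. The second integral keeps its form by the same computation.

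\emph{2) Derivatives along the base.} For a word $I$ let $Z_I$ be the corresponding product of the $Z_i$. We claim that
\begin{equation}\label{e:comm}
b_0(Z_I\varphi,f)=\sum_{\abs J<\abs I}b_{I,J}(Z_J\varphi,f)\qquad(f\in\Dom)
\end{equation}
with tame forms $b_{I,J}$. For the empty word this is the eigenvalue equation. To pass from $Z_I$ to $Z_iZ_I$, replace $f$ by $Z_if$ and use the definition of $b^i$ on both sides. Now take $f=Z_I\varphi$ and apply~\eqref{e:coer}. Since $\norm{Z_if}\leq C\norm f_\eps$, induction on $\abs I$ gives $\norm{Z_I\varphi}_\eps\leq C_I$.

\emph{3) All derivatives.} The operator $P:=-\Delta_{G_\eps}-\sum_iZ_i^2$ is elliptic on $(M,g)$, uniformly in $\eps$, and
\[
PZ_I\varphi=\lambda Z_I\varphi-\sum_iZ_i^2Z_I\varphi+\sum_{\abs J<\abs I}D_{I,J}Z_J\varphi .
\]
The $D_{I,J}$ have order at most two and coefficients bounded in $C^\infty$. Suppose that every $Z_J\varphi$ is bounded in $W^l(M,g)$, as we know for $l=0$. The elliptic estimate for the Dirichlet problem and induction on $\abs I$ then bound every $Z_I\varphi$ in $W^{l+2}(M,g)$. Sobolev's embedding theorem finishes the proof.
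\end{proof}

\subsection{Smooth convergence of eigenfunctions}
The following is a more precise form of part 1) of theorem~\ref{A}.

\begin{thm}\label{t:conv}
Assume the Condition and fix $j\geq0$. Then $\lambda_j=\Lambda_0+\eps^2\mu_j+\Oh(\eps^3)$. For small $\eps$ and every normalised eigenfunction $\varphi$ of $\lambda_j$ there is a normalised $\psi\in E_j$ with
\[
\norm{\varphi/\phi_0-\psi}_{C^l(M,g)}\leq C_l\big(\eps+\norm{W_\eps}_{C^{l-1}}\big)\qquad\text{for all }l\geq1 .
\]
\end{thm}
\begin{proof}
By~\eqref{e:upper}, lemma~\ref{l:reg} applies. Put $\mu=\eps^{-2}(\lambda_j-\Lambda_0)$ and write
\[
\varphi=\phi\psi_\eps+\varphi^\perp,\qquad\psi_\eps(x):=\int_{F_x}\phi\varphi\rho\vol_{g_F}.
\]
The eigenvalue equation reads
\begin{equation}\label{e:perp}
(L-\Lambda_\eps)\varphi^\perp=\eps^2(\mu-V-W_\eps-A)\varphi .
\end{equation}
The right hand side is $\Oh(\eps^2)$ in $C^\infty$, and hence so is $\varphi^\perp$. By~\eqref{e:div}, $\varphi/\phi_0=\psi_\eps+\Oh(\eps)$ in $C^\infty$. Integrating~\eqref{e:perp} against $\phi\rho$ over the fibres gives
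\begin{equation}\label{e:eff}
(H_0-\mu)\psi_\eps=-W_\eps\psi_\eps+\Oh(\eps)\quad\text{in }C^\infty(B).
\end{equation}

Apply this to orthonormal eigenfunctions of $\lambda_0,\dots,\lambda_j$. The resulting $j+1$ functions on $B$ are orthonormal up to $\Oh(\eps^4)$. On their span the Rayleigh quotient of $H_0$ is at most $\mu+\Oh(\eps)$. Thus $\mu_j\leq\mu+\Oh(\eps)$, and with~\eqref{e:upper} we get $\mu=\mu_j+\Oh(\eps)$.

We may therefore replace $\mu$ by $\mu_j$ in~\eqref{e:eff}. On the orthogonal complement of $E_j$, the inverse of $H_0-\mu_j$ maps $C^{l-1}$ boundedly to $C^l$. So the normalised projection of $\psi_\eps$ to $E_j$ has the required properties.
\end{proof}

\subsection{Nodal sets of low-lying eigenfunctions}\label{s:low}
Let $j\geq1$, and let $\varphi,\psi$ be as in theorem~\ref{t:conv}. Let $\eta=C\eps$ be a bound for $\norm{u-\psi}_\infty$. By strong unique continuation \cite{Ar}, non-zero elements of $E_j$ vanish to finite order, so their zero sets have measure zero. The order is upper semicontinuous on the product of $B$ with the unit sphere of $E_j$. By compactness $k$ is finite, and the $k$-jet of $\psi$ is bounded away from zero. Taylor's formula then gives, for all $x$ and small $r$,
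\begin{equation}\label{e:order}
\sup_{B(x,r)}\abs\psi\geq cr^k .
\end{equation}

\begin{prop}
For small $\eps$ we have $\dist_H(\Nod(\varphi),\pi^{-1}\Nod(\psi))\leq C\eps^{1/k}$.
\end{prop}
\begin{proof}
On every sufficiently small ball $B(x,r)$ there is a solution $\zeta$ of $H_0\zeta=\mu_j\zeta$ with $1\leq\zeta\leq2$. Let $a:=\sup_{B(x,r)}\max(-\psi,0)$. Then $\psi+a\zeta$ is a non-negative solution. Harnack's inequality and~\eqref{e:order} give
\[
cr^k\leq\sup_{B(x,r/2)}\abs\psi\leq C(\abs{\psi(x)}+a).
\]
The same holds for $-\psi$. Hence, if $\abs{\psi(x)}\leq\eta$ and $r$ is a large constant times $\eps^{1/k}$, there are $x_\pm\in B(x,r)$ with $\pm\psi(x_\pm)>\eta$.

It follows that $\psi$ has a zero in $B(x,r)$. In a local trivialisation, $u$ has a zero in $B(x,r)\times\{y\}$ for every $y$, and these sets have $g$-diameter $\Oh(r)$. So every point of $F_x$ is within $\Oh(r)$ of both $\Nod(\varphi)$ and $\pi^{-1}\Nod(\psi)$. Both sets lie over $\{\abs\psi\leq\eta\}$, which proves the claim.
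\end{proof}

The next proof uses the familiar Faber--Krahn argument, which appears in a related context in \cite{MS}. For perturbations of a fixed surface, upper semicontinuity of the nodal count was shown in \cite{MMS}.

\begin{prop}
For small $\eps$, every nodal domain of $\varphi$ contains the interior of a fibre. If $\psi\to\psi_*$, then eventually $\nu(\varphi)\leq\nu(\psi_*)$.
\end{prop}
\begin{proof}
For a nodal domain $D$, the function $f=1_D\varphi$ lies in $W_0^1(M)$ and satisfies $b_0(f,f)=0$. By~\eqref{e:coer}, $\norm f_{W^1(M,g)}\leq C\norm f$. The Sobolev and H\"older inequalities on the fixed manifold $(M,g)$ now give $\vol_g(D)\geq c>0$.

By compactness, the measure of $\{\abs\psi\leq\eta\}$ tends to zero with $\eta$, uniformly on the unit sphere of $E_j$. So $D$ meets a fibre over which $\abs\psi>\eta$, and therefore contains its interior.

For the second claim, choose a compact connected set $K_i$ in each nodal domain of $\psi_*$, so large that $\vol_g\pi^{-1}(B\setminus\bigcup K_i)<c$. Eventually $\varphi$ has no zero on any of the connected sets $\pi^{-1}(K_i)\setminus\partial M$. Every nodal domain meets, and hence contains, one of them.
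\end{proof}

The proof of theorem~\ref{A} is completed by the usual argument for Thom's isotopy theorem (compare \cite{EP}).

\begin{prop}
If $\psi\to\psi_*$ and zero is a regular value of $\psi_*$, then eventually $\Nod(\varphi)$ is ambient isotopic to $\pi^{-1}\Nod(\psi_*)$.
\end{prop}
\begin{proof}
Let $X=\grad\psi_*$ and $u_t=(1-t)\psi_*+tu$ for $0\leq t\leq1$. Choose $a>0$ such that $X\neq0$ on $\{\abs{\psi_*}\leq2a\}$. Since $u\to\psi_*$ in $C^1$, eventually $\hat Xu_t>0$ over this set, and all zeros of $u_t$ lie over $\{\abs{\psi_*}<a\}$. Let $\chi\in C_0^\infty(-2a,2a)$ equal one on $[-a,a]$. The vector field
\[
-\chi(\psi_*)\,\frac{\partial_tu_t}{\hat Xu_t}\,\hat X
\]
is tangent to $\partial M$, and its flow carries $u_0^{-1}(0)$ to $u_t^{-1}(0)$. In particular $u^{-1}(0)$ is the closure of its part in $M\setminus\partial M$, so it equals $\Nod(\varphi)$.
\end{proof}

The rate is attained on every surface, for every simple positive eigenvalue.

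\begin{prop}\label{p:rate}
Let $d=2$, let $M=B\times S^1$ carry the product metric, and let $\mu_j>0$ be a simple eigenvalue of $H_0=-\Delta_B$. There is a family $G_\eps$ for which $\dist_H(\Nod(\varphi),\pi^{-1}\Nod(\psi))\geq c\eps^{1/k}$.
\end{prop}
\begin{proof}
Let $\psi$ vanish to order $k$ at $x_0$. There are $f\in C_0^\infty(\{\psi\neq0\})$ and $w\in C^\infty(B)$ with $(\Delta_B+\mu_j)w=f$ and $w(x_0)\neq0$. Otherwise the Green function of the reduced resolvent, with pole at $x_0$, would be a multiple of $\psi$ on the dense set $\{\psi\neq0\}$. This contradicts its singularity at $x_0$.

The function $\tilde\psi=\psi+\eps w$ is an eigenfunction, with eigenvalue $\mu_j$, of the conformal metric $(1-\eps f/(\mu_j\tilde\psi))g_B$. Taking $h_\eps=-f/(\mu_j\tilde\psi)\,g_B$, we find that $\varphi$ is a multiple of $\pi^*\tilde\psi$. Finally, $\tilde\psi$ has no zero in $B(x_0,c\eps^{1/k})$.
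\end{proof}

\subsection{Fibres with varying ground state energy}\label{s:vary}
We now drop the Condition. Consider a sequence $\eps_n\to0$, metrics $G_n$ with $\norm{G_n-g_{\eps_n}}_{C^2(M,g_{\eps_n})}\to0$, and eigenfunctions $\varphi_n=u_n\phi_0$ of $-\Delta_{G_n}$ whose eigenvalues converge to some $\lambda<\Lambda_*$. Fix a smooth function $\kappa>0$ on $B$ with
\begin{equation}\label{e:kappa}
\Lambda_0-\lambda<\kappa^2<\Lambda_1-\lambda ,
\end{equation}
and let $\dist_\kappa$ be the distance of the metric $\kappa^2g_B$. This is an Agmon metric \cite{Ag} whose rate separates the ground state band from all the others.

Let $m_n\colon B\to[0,\infty)$ be functions with $m_n^2$ smooth and $m_n(x)\geq\norm{\varphi_n}_{L^2(F_x)}$. Call $z\in B$ \emph{dominant} for $m_n$ if
\[
m_n(x)\leq m_n(z)\,e^{\dist_\kappa(x,z)/\eps_n}\qquad\text{for all }x\in B .
\]
Near such a point only the ground state of the fibre survives in the limit.

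\begin{lem}\label{l:blow}
Let $z_n\to z$ be dominant points for $m_n$. Choose a local trivialisation and coordinates in which $g_B(z)$ is Euclidean. Along a subsequence,
\[
\varphi_n(z_n+\eps_n\xi,y)/m_n(z_n)\to v(\xi)\phi_0(z,y)\quad\text{in }C^2_{\mathrm{loc}}(\R^d\times F),
\]
where $\Delta v=(\Lambda_0(z)-\lambda)v$. Moreover $u_n(z_n+\eps_n\xi,y)/m_n(z_n)\to v(\xi)$ in $C^1_{\mathrm{loc}}(\R^d\times F)$.
\end{lem}
\begin{proof}
By~\eqref{e:chart} the metrics converge in $C^2_{\mathrm{loc}}$ to the product metric of $\R^d\times F_z$. Dominance bounds the rescaled functions in $L^2_{\mathrm{loc}}$, and elliptic estimates up to the boundary \cite{GT} bound them in $C^{2,\alpha}_{\mathrm{loc}}$. So a subsequence converges to a Dirichlet solution of $(\Delta_\xi+\Delta_{F_z}+\lambda)w=0$ with
\[
\norm{w(\xi,\cdot)}_{L^2(F_z)}\leq e^{\kappa(z)\abs\xi}.
\]

Let $w_i(\xi)$ be the coefficient of $w$ along a fibre eigenfunction with eigenvalue $\Lambda\geq\Lambda_1(z)$. Then $\Delta w_i=\omega^2w_i$, with $\omega=\sqrt{\Lambda-\lambda}>\kappa(z)$. The mean of $w_i$ over the sphere of radius $R$ about $\xi$ equals $w_i(\xi)$ times the mean of $e^{\omega R\theta_1}$ over $\theta\in S^{d-1}$. The latter grows faster than $e^{\kappa(z)R}$, so $w_i=0$. Hence $w=v\phi_0$. The last claim follows as in~\eqref{e:div}.
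\end{proof}

Dominant points are found by a selection argument of the kind common in blow-up analysis (compare \cite{PQS}).

\begin{lem}\label{l:select}
Given $x\in B$, let $z$ maximise $m_n\,e^{-\dist_\kappa(x,\cdot)/\eps_n}$. Then $z$ is dominant. If $z\neq x$, then
\begin{equation}\label{e:slope}
\eps_n\abs{\ud\log m_n(z)}_{g_B}\geq\kappa(z).
\end{equation}
\end{lem}
\begin{proof}
The first claim is the triangle inequality. For the second, let $c(s)$ be a shortest unit speed geodesic of $\kappa^2g_B$ from $z$ to $x$. Then $m_n(c(s))\leq m_n(z)e^{-s/\eps_n}$, and we differentiate at $s=0$.
\end{proof}

To exclude~\eqref{e:slope} we use the following classical gradient bound, whose short proof we include.

\begin{lem}\label{l:grad}
If $v>0$ solves $\Delta v=\beta v$ on $\R^d$ with a constant $\beta$, then $\abs{\nabla v}^2\leq\beta v^2$.
\end{lem}
\begin{proof}
By Harnack's inequality and interior estimates, $s:=\sup\partial_1\log v$ is finite. Suitable normalised translates of $v$ converge to a positive solution $\tilde v$ for which $s\tilde v-\partial_1\tilde v$ is a non-negative solution with a zero. By the strong maximum principle it vanishes identically. Thus $\tilde v=e^{s\xi_1}\chi(\xi_2,\dots,\xi_d)$, with $\chi>0$ and $\Delta\chi=(\beta-s^2)\chi$. A positive solution on the whole space exists only if $\beta-s^2\geq0$. The same argument applies to every direction.
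\end{proof}

The central statement of this section says that an eigenfunction without negative fibres is positive. It is formulated locally for use in section~\ref{s:range}.

\begin{prop}\label{p:pos}
Let $m_n(x)=\norm{\varphi_n}_{L^2(F_x)}$, and let $D_r$ denote the open $\dist_\kappa$-ball of radius $r$ about a fixed point. Suppose that
\begin{equation}\label{e:notsmall}
\eps_n\log\Big(\sup_{D_r}m_n\big/\max_Bm_n\Big)\to0 ,
\end{equation}
and that no $\varphi_n$ has a negative fibre over $D_{4r}$. Then for large $n$ all fibres over $D_r$ are positive.
\end{prop}
\begin{proof}
Otherwise, along a subsequence, there are $x_n\in D_r$ whose fibres are not positive. Let $z_n$ be the points that lemma~\ref{l:select} associates with $x_n$. Then
\[
m_n(z_n)e^{-\dist_\kappa(x_n,z_n)/\eps_n}\geq e^{-2r/\eps_n}\sup_{D_r}m_n ,
\]
so $\dist_\kappa(x_n,z_n)\leq2r+o(1)$ by~\eqref{e:notsmall}. We may thus assume that $z_n\to z\in D_{4r}$ and apply lemma~\ref{l:blow}. Our choice of $m_n$ gives $\abs{v(0)}=1$.

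For each $\xi$ and large $n$, the fibre over $z_n+\eps_n\xi$ contains a point where $u_n\geq0$. The limit of the rescaled $u_n$ is constant on fibres, so $v\geq0$. By the strong maximum principle $v>0$. The functions $m_n(z_n+\eps_n\xi)/m_n(z_n)$ therefore converge to $v$ in $C^1_{\mathrm{loc}}$. Lemma~\ref{l:grad} and~\eqref{e:kappa} give
\[
\eps_n^2\abs{\ud\log m_n(z_n)}^2\to\abs{\nabla v(0)}^2\leq\Lambda_0(z)-\lambda<\kappa(z)^2 .
\]
So~\eqref{e:slope} fails for large $n$, which forces $z_n=x_n$. But then $u_n/m_n(x_n)\to1$ uniformly on $F_{x_n}$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{C}, part 1)]
If there were no $\eps_0$ for which both kinds of fibre exist, we would find a sequence as above that consists of excited states. After changing signs, none of them has a negative fibre. Choose $r$ so large that $D_r=B$. Then~\eqref{e:notsmall} is trivial, and proposition~\ref{p:pos} shows that $\varphi_n>0$ in the interior of $M$ for large $n$. This is impossible, since excited states are orthogonal to the ground state.

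Now let $\Sigma$ be a component of $\partial M$. As $\pi|_\Sigma$ is a submersion, its image is open and closed, and so equals $B$. Hence $u$ takes both signs on $\Sigma$. It then takes both signs, and so has a zero, on each sufficiently close parallel copy of $\Sigma$ in a collar. These interior zeros accumulate on $\Sigma$.
\end{proof}

\begin{rem}\label{r:vertical}
Suppose that~\eqref{e:notsmall} holds for all balls about $x_0$, and that some point of $F_{x_0}$ is a limit of nodal points. Proposition~\ref{p:pos}, applied to $\pm\varphi_n$, shows that every neighbourhood of $x_0$ eventually carries fibres of both signs. So every point of $F_{x_0}$ is a limit of nodal points. Thus, for arbitrary fibres, a limit of nodal sets can fail to be a union of fibres only where the eigenfunctions are exponentially small.
\end{rem}

\subsection{Manifolds fibred over the circle}\label{s:circle}
Let $B=S^1$, and let $\hat X$ be a lift of the unit vector field that is tangent to $\partial M$. We trivialise $M$ over intervals by the flow of $\hat X$. The limit equation is now an ordinary differential equation, and no sign condition is needed to exclude~\eqref{e:slope}.

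\begin{prop}\label{p:graph}
Under the hypotheses of theorem~\ref{C}, with $\eps_0$ small enough, every zero of $u$ lies over a closed interval $I$ such that $\hat Xu\neq0$ on $\pi^{-1}(I)$, one end fibre of $I$ is positive and the other is negative.
\end{prop}
\begin{proof}
Otherwise there is a sequence as in section~\ref{s:vary}, with zeros of $u_n$ over points $x_n$, for which no such interval exists. Put $\beta:=\Lambda_0-\lambda$ and choose a smooth function $\sigma>0$ on $B$ with
\[
\abs{\sigma+\beta/\sigma}<2\kappa .
\]
This is possible, because the continuous function $\max(\kappa^2,-\beta)^{1/2}$ satisfies the inequality by~\eqref{e:kappa}. Define
\[
m_n(x)^2:=\int_{F_x}\big(\varphi_n^2+\sigma^{-2}(\eps_n\hat X\varphi_n)^2\big)\vol_{g_F}.
\]
Let $z_n$ be associated with $x_n$ by lemma~\ref{l:select}, and pass to a subsequence as in lemma~\ref{l:blow}. The rescaled functions $m_n^2/m_n(z_n)^2$ converge in $C^1_{\mathrm{loc}}$ to $m^2:=v^2+\sigma(z)^{-2}(v')^2$, and $m(0)=1$. From $v''=\beta(z)v$ and $\abs{2vv'}\leq\sigma m^2$ we get
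\[
\abs{(\log m)'}=\frac{\abs{vv'}}{m^2}\,\big\lvert1+\beta/\sigma^2\big\rvert\leq\tfrac12\abs{\sigma+\beta/\sigma}<\kappa ,
\]
with the coefficients evaluated at $z$. So again $z_n=x_n$ for large $n$.

Since $u_n$ has a zero over $x_n$, we have $v(0)=0$, and hence $v'(0)\neq0$. Choose $r>0$ with $v'\neq0$ on $[-r,r]$. By the $C^1$-convergence of the rescaled $u_n$, the interval $[x_n-r\eps_n,x_n+r\eps_n]$ has the required properties for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{C}, part 2)]
Over an interval $I$ as in proposition~\ref{p:graph}, the zero set of $u$ is the graph of a smooth map from $F$ to the interior of $I$. Hence $\Nod(\varphi)=u^{-1}(0)$ consists of finitely many such graphs, with disjoint projections to $B$. Sliding them along $\hat X$ gives an ambient isotopy to a union of fibres. Their number $N(\varphi)$ does not change under $C^1$-small perturbations of $u$. We compute it by deforming the metric.

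Consider a smooth path of metrics along which the conclusion of proposition~\ref{p:graph} holds for all eigenfunctions of $\lambda_j$. The pairs consisting of a parameter and a normalised eigenfunction of $\lambda_j$ form a compact subset of $[0,1]\times C^2(M)$, on which $N$ is continuous. The unit sphere of an eigenspace is connected up to sign, so $N$ depends only on the parameter. It is therefore constant. We apply this to three paths.

\emph{1)} Join $G$ to $g_\eps$ linearly. For small $\eps_0$ we have $\lambda_j\leq\Lambda_*-\delta/2$ along this path, so proposition~\ref{p:graph} applies with $\delta/2$ in place of $\delta$.

\emph{2)} Pass from $g_\eps$ to $g_{\eps'}$ with $\eps'<\eps$ arbitrarily small. By the min-max principle $\lambda_j$ does not increase along the way. From now on $j$ is fixed and $\eps'$ may depend on it.

\emph{3)} If $\partial F\neq\varnothing$, use the metrics $g^t=\Lambda_0^tg_F+\pi^*g_B$ for $0\leq t\leq1$. Their fibre eigenvalues are $\Lambda_i/\Lambda_0^t$. Fix $t$. Trial functions concentrated near a minimum show that $\lambda_j(g^t_{\eps'})$ tends to $\min\Lambda_0^{1-t}$ as $\eps'\to0$, and this is less than $\min(\Lambda_1/\Lambda_0^t)$. Also $g^s_{\eps'}\to g^t_{\eps'}$ in $C^2(M,g^t_{\eps'})$ as $s\to t$, uniformly in $\eps'$. So proposition~\ref{p:graph}, for the reference metric $g^t$, applies to $g^s_{\eps'}$ when $s$ is near $t$ and $\eps'$ is small. By compactness one value of $\eps'$ serves the whole path.

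We arrive at an unperturbed metric with constant fibre ground state energy and arbitrarily small $\eps'$. For this metric, part 1) of theorem~\ref{A} and the oscillation theorem give $N=2\lceil j/2\rceil$.
\end{proof}

\subsection{The range of Hausdorff convergence}\label{s:range}
We return to the metrics $G_\eps$ and assume the Condition. To verify~\eqref{e:notsmall} we use a Carleman estimate on the base. It is of a standard type (see \cite{DF}, and \cite{FI} for the weight). We include a proof to make the dependence on the spectral parameter explicit.

\begin{lem}\label{l:carl}
Let $U\subset B$ be open and non-empty. There are $\Phi\in C^\infty(B)$ and $C,t_0>0$ such that for $t\geq t_0$, $\mu\leq t^2$ and $f\in C^\infty(B)$
\[
t^3\norm{e^{t\Phi}f}_{L^2(B)}^2\leq C\norm{e^{t\Phi}(\Delta_B+\mu)f}^2_{L^2(B)}+Ct^3\norm{e^{t\Phi}f}_{L^2(U)}^2 .
\]
\end{lem}
\begin{proof}
Take a Morse function $\Phi_0\geq0$ whose critical points all lie in $U$, and put $\Phi=e^{a\Phi_0}$ with $a\geq1$. For $v=e^{t\Phi}f$ we have $e^{t\Phi}(\Delta_B+\mu)f=Sv+Tv$, where
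\[
S=\Delta_B+t^2\abs{\nabla\Phi}^2+\mu,\qquad T=-2t\nabla\Phi\cdot\nabla-t\Delta_B\Phi .
\]
Integration by parts gives
\[
2\int Sv\,Tv=\int4t\nabla^2\Phi(\nabla v,\nabla v)+4t^3\nabla^2\Phi(\nabla\Phi,\nabla\Phi)v^2-t(\Delta_B^2\Phi)v^2 .
\]
In what follows $C$ is independent of $a$. We have $\nabla^2\Phi\geq a\Phi(a\,\ud\Phi_0\otimes\ud\Phi_0-Cg_B)$ and
\[
\int\Phi\abs{\nabla v}^2=-\int\Phi vSv+\int\big(t^2\Phi\abs{\nabla\Phi}^2+\mu\Phi+\tfrac12\Delta_B\Phi\big)v^2 .
\]
Inserting these, and absorbing the term with $vSv$ by Young's inequality, we find
\[
\int(Sv+Tv)^2\geq\int(Sv)^2+2\int Sv\,Tv\geq t^3a^3\int\Phi^3\big(4a\abs{\ud\Phi_0}^4-C\big)v^2-C_at^2\int v^2 .
\]
Choose $a$ so that the bracket is at least one outside $U$, and then take $t$ large.
\end{proof}

\begin{lem}\label{l:lower}
Let $\varphi_n$ be eigenfunctions of $-\Delta_{G_{\eps_n}}$, where $\eps_n\to0$ and the eigenvalues tend to $\Lambda_0$. Then~\eqref{e:notsmall} holds for every ball.
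\end{lem}
\begin{proof}
We drop the index $n$ and use the $L^2$-norms of $g$ and $g_B$. Let $\lambda=\Lambda_0+\eps^2\mu$ be the eigenvalue, $U$ the ball and $\Phi$ the weight of lemma~\ref{l:carl}. Fix a small $\tau>0$ and put
\[
t=\tau/\eps,\qquad w=e^{t\Phi},\qquad f(x)=\int_{F_x}\phi_0\varphi\vol_{g_F}.
\]
Eventually $\mu\leq t^2$. Agmon's identity reads
\[
\int\abs{\ud(w\varphi)}^2_{G_\eps}\vol_{G_\eps}=\int\big(\lambda+\abs{\ud\log w}^2_{G_\eps}\big)w^2\varphi^2\vol_{G_\eps}.
\]
Keeping only the vertical derivatives on the left gives
\[
(\Lambda_*-\Lambda_0)\big(\norm{w\varphi}^2-\norm{wf}^2\big)\leq(C\tau^2+o(1))\norm{w\varphi}^2 .
\]
So $\norm{w\varphi}\leq2\norm{wf}$ if $\tau$ and $\eps$ are small.

In a local trivialisation, $\Delta_{G_\eps}=\Delta_F+\eps^2\Delta_B+\eps R$. Here $\Delta_B$ acts on the variable $x$, and $R$ is an operator of order two in $\eps\partial_x$ and $\partial_y$ with bounded coefficients. Integrate the eigenvalue equation against $\phi_0\vol_{g_F}$. Each derivative $\eps\partial_x$ that falls on this density costs a factor $\eps$, so
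\[
\eps^2\abs{(\Delta_B+\mu)f}\leq C\eps\sum_{\abs\alpha+\abs{\alpha'}\leq2}\int_F\abs{(\eps\partial_x)^\alpha\partial_y^{\alpha'}\varphi}.
\]
On balls of radius $\Oh(\eps)$ in $B$ the weight $w$ varies by a bounded factor. Summing the local $W^2$-estimates in the charts~\eqref{e:chart} therefore gives
\[
\norm{w(\Delta_B+\mu)f}\leq C\eps^{-1}\norm{w\varphi}\leq2C\eps^{-1}\norm{wf}.
\]
Since $\eps^{-2}=o(t^3)$, this term is absorbed in lemma~\ref{l:carl}, and we obtain $\norm{w\varphi}\leq C\norm{wf}_{L^2(U)}$. Local elliptic estimates also give $\max m\leq C\eps^{-d/2}\norm\varphi$. As $\abs f\leq m$, we conclude that
\[
\max_Bm\leq C\eps^{-d/2}e^{\tau(\max\Phi-\min\Phi)/\eps}\sup_Um .
\]
This proves the claim, because $\tau$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of theorem~\ref{B}, convergence]
Let $\eps_n\to0$ and $j_n=o(\eps_n^{-d})$, and let $\varphi_n$ be eigenfunctions of $\lambda_{j_n}$. By theorem~\ref{A} it is enough to treat the case $j_n\to\infty$. We show that both nodal sets then converge to $M$. For elements of $E_{j_n}$ this is domain monotonicity: if such a function has no zero in a ball, then $\mu_{j_n}$ is at most the lowest Dirichlet eigenvalue of $H_0$ on that ball.

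Weyl's law and~\eqref{e:upper} give $\lambda_{j_n}\to\Lambda_0$. On the other hand $\eps_n^{-2}(\lambda_{j_n}-\Lambda_0)\to\infty$, because $\lambda_{j_n}\geq\lambda_j$ eventually for each fixed $j$. Suppose that, along a subsequence, there is no negative fibre over some ball $D_{4r}$. By lemma~\ref{l:lower} and proposition~\ref{p:pos}, $\varphi_n$ is then positive over $D_r$. So $\lambda_{j_n}$ is at most the lowest Dirichlet eigenvalue of $\pi^{-1}(D_r)$. By~\eqref{e:trial} this is at most $\Lambda_0+C\eps_n^2$, a contradiction.

The same applies to $-\varphi_n$. Hence every ball of $B$ eventually carries fibres of both signs, and every non-empty open subset of $M$ eventually contains a zero of $\varphi_n$.
\end{proof}

It remains to show that the range is optimal. We insert an exponentially small amount of an excited fibre mode, which takes over where the main term is smaller still. The exchange of dominant modes is borrowed from the counterexamples to unique continuation that go back to Pli\'s \cite{Pl}.

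\begin{prop}
Let $d\geq2$, $B=S^2\times\mathbb T^{d-2}$ and $M=B\times S^1$ with the product metric. For every $c>0$ there are a family $G_\eps$ with $h_\eps=\Oh(\eps^\infty)$, a constant $c'>0$ and eigenfunctions $\varphi$ of index $1\leq j\leq c\eps^{-d}$ such that, for small $\eps$,
\[
\dist_H\big(\Nod(\varphi),\pi^{-1}(K)\big)\geq c'\quad\text{for every non-empty }K\subset B .
\]
\end{prop}
\begin{proof}
Nothing will depend on the torus variables, so we suppress them. Let $\theta,\vartheta$ be the polar angle and the longitude on $S^2$, and $y\in\R/2\pi\mathbb Z$. Fix $0<s<1/2$ and put
\[
\ell=\lfloor s/\eps\rfloor,\qquad\lambda=\eps^2\ell(\ell+1),\qquad Y=\sin^\ell\theta\cos\ell\vartheta ,
\]
so that $-\eps^2\Delta_{S^2}Y=\lambda Y$. On the band $\Omega=\{\pi/6\leq\theta\leq\pi/4\}$ we have $\abs{\nabla Y}\geq e^{-1/\eps}$ and $\abs{\nabla^lY}\leq C_l\eps^{-l}\abs{\nabla Y}$.

Let $w(\theta)$ be the solution of $\eps^2\Delta_{S^2}w=(1-\lambda)w$ that is regular at $\theta=0$ and has $w(0)=1$. It is increasing, so $w''\leq\eps^{-2}w$ and $1\leq w\leq e^{1/\eps}$ for $\theta\leq\pi/4$. Cut $w$ off inside $\Omega$ and subtract a multiple of a fixed bump function supported in $\Omega$. This produces a function $v(\theta)$ of mean zero which equals $w$ for $\theta\leq\pi/6$ and vanishes for $\theta\geq\pi/4$. The function $\Delta_{S^2}v-\eps^{-2}(1-\lambda)v$ is supported in $\Omega$ and has mean zero. So it equals $-\divg X$ for a meridional vector field $X$ supported in $\Omega$. Every derivative of $v$ and $X$ is bounded by a power of $\eps^{-1}$ times $e^{1/\eps}$.

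Put $a=e^{-3/\eps}$ and $\varphi=Y+av\cos y$. Then
\[
(\Delta_{g_\eps}+\lambda)\varphi=-\eps^2\divg(aX\cos y).
\]
Let $\nabla$ denote the gradient on $S^2$. On $\Omega$ we have $\abs{\nabla\varphi}\geq\frac12\abs{\nabla Y}$. In the oriented orthonormal frame with first vector $\nabla\varphi/\abs{\nabla\varphi}$, write $aX\cos y=\abs{\nabla\varphi}\,(p,q)$. By the bounds above, $p$ and $q$ are $\Oh(\eps^\infty)$ in $C^\infty$. Define
\[
Q=\begin{pmatrix}1+p&q\\q&(1+q^2)/(1+p)\end{pmatrix}
\]
in this frame, and $Q=1$ outside $\Omega$. Then $Q$ is symmetric, $\det Q=1$, and $Q\nabla\varphi=\nabla\varphi+aX\cos y$. The metric
\[
G_\eps=\ud y^2+\eps^{-2}g_{S^2}(Q^{-1}\cdot,\cdot)
\]
has the same volume form as $g_\eps$. Hence $\Delta_{G_\eps}\varphi=\partial_y^2\varphi+\eps^2\divg(Q\nabla\varphi)=-\lambda\varphi$. The Condition holds because $M$ is closed. Comparison with the product metric and Weyl's law on $B$ bound the index of $\lambda$ by $Cs^d\eps^{-d}$. This is at most $c\eps^{-d}$ if $s$ is small.

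On the cap $\theta\leq\theta_0:=e^{-8/s}$ we have $\abs Y\leq e^{-4/\eps}<a/2$ and $v\geq1$. So over this cap $\varphi>0$ for $\abs y\leq\pi/3$, while $\varphi<0$ at $y=\pi$. The fibre over the pole therefore contains both a nodal point and a point at distance at least $\theta_0$ from $\Nod(\varphi)$. The claim follows with $c'=\theta_0/2$.
\end{proof}

\end{document}
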